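\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Orb}{\mathcal O^2}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\git}{/\!/}
\newcommand{\g}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Topological singularities of real character varieties of surface and 2-orbifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
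For a compact orientable 2-orbifold with negative Euler characteristic, Porti described the variety of characters in $\SL_N(\R)$ near the sum of a $\C$-irreducible representation and a trivial line. We give a model at every point, for every real reductive group, and use it to find the topological singularities. For $\SL_N(\R)$ we find all of them when the underlying surface is not simply connected, and on any such orbifold we settle the sums of $\C$-irreducible representations, with arbitrary multiplicities. For any real reductive group and an orientable surface of Euler characteristic at most $-3$, a character is singular exactly when its stabilizer is not locally constant. The bound $-3$ is sharp.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $\Orb$ is a compact, connected, orientable 2-orbifold with $\chi(\Orb)<0$, closed or not. Its underlying surface is $|\Orb|$, its fundamental group is $\Gamma$, and $c_1,\dots,c_k\in\Gamma$ are the loops around the cone points. A \emph{real reductive group} $G$ is a finite index subgroup of the real points of a connected reductive algebraic group. We study
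$$X(\Orb,G)=\hom(\Gamma,G)\git G,$$
the space of conjugacy classes of semi-simple representations. A character is a \emph{manifold point} if it has a neighborhood homeomorphic to a Euclidean space. Otherwise we call it \emph{singular}.

Porti \cite[Theorem~1.1]{Porti} determined a neighborhood in $X(\Orb,\SL_N(\R))$ of the sum of a $\C$-irreducible representation and a trivial line. Our first statement removes the hypotheses on the representation and on the group. For a semi-simple $\rho\colon\Gamma\to G$, let $L=G_\rho$ be its stabilizer, with Lie algebra $\fl$ and maximal compact subgroup $K$. Put
$$H=H^1(\Gamma,\g)=H^L\oplus E,\qquad Q=\{u\in H\mid [u\cup u]=0\},$$
where $E$ is $L$-invariant. Give $H$ a scalar product compatible with the Cartan decomposition of $L$.

\begin{Theorem}\label{T:model}
There is an $L$-equivariant map $u\mapsto\rho_u$ from an invariant neighborhood of $0$ in $Q$ to $\hom(\Gamma,G)$, with $\rho_0=\rho$ and $G_{\rho_u}=L_u$, that induces a homeomorphism of germs $(Q\git L,0)\cong (X(\Orb,G),[\rho])$. Hence $[\rho]$ has a neighborhood homeomorphic to $H^L\times\Cone(Y)$, where
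$$Y=\{u\in E\mid |u|=1,\ [u\cup u]=0,\ \langle\xi u,u\rangle=0\textrm{ for all }\xi\in\fl\}/K .$$
\end{Theorem}

We call $Y$ the \emph{link}; the cone on the empty set is a point. For $\SL_N(\R)$ some links are listed in Table~\ref{Table}, where $\UT$ is the unit tangent bundle. Porti's theorem consists of the first two rows with $B$ the trivial line.

\begin{table}[h!]
\centering\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|cc|}
\hline
$\rho$ & $\Orb$ closed & $\partial\Orb\neq\emptyset$\\ \hline
$A\oplus B$, both of odd dimension & $\UT(S^{d-1})$ & $S^{d-1}\times S^{d-1}$\\
$A\oplus B$, otherwise & $\UT(\mathbb{RP}^{d-1})$ & $(S^{d-1}\times S^{d-1})/\pm$\\
irreducible of complex type & $(S^{2p-1}\times S^{2q-1})/S^1$ & $\mathbb{CP}^{n-1}$\\ \hline
\end{tabular}
\caption{Links for $\SL_N(\R)$. Here $A\not\cong B$ are $\C$-irreducible and $d=\dim H^1(\Gamma,\Hom(A,B))$. For $n$, $p$, $q$ see Subsection~\ref{S:SL}.}
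\label{Table}
\end{table}

A nontrivial cone may still be a manifold, so the model does not by itself locate the singularities. Locating them is our main purpose. Suppose first that $\R^N=\bigoplus V_i^{m_i}$, with the $V_i$ distinct and $\C$-irreducible. Let $\Delta$ be the graph with a vertex for each $V_i$ and
$$d_{ij}=d_{ji}=\dim H^1(\Gamma,\Hom(V_i,V_j))$$
edges between $i$ and $j$, so $d_{ii}$ loops at $i$. These numbers are read off from the eigenvalues of $c_1,\dots,c_k$, see \eqref{e:euler}. A vertex is \emph{repeated} if $m_i\geq2$.

\begin{Theorem}\label{T:split}
Let $\rho\colon\Gamma\to\SL_N(\R)$ be a sum of $\C$-irreducible representations.

If $\Orb$ is closed, then $[\rho]$ is a manifold point if, and only if, every edge of $\Delta$ is a loop at a non-repeated vertex.

If $\partial\Orb\ne\emptyset$, then $[\rho]$ is a manifold point if, and only if, the following hold.
\begin{enumerate}[(a)]
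\item $\Delta$ has no cycle through three or more vertices.
\item If $i\ne j$ and $d_{ij}\geq 2$ then, up to exchanging $i$ and $j$, we have $m_i=1$, $m_j\geq d_{ij}$, and there is no other edge or loop at $j$.
\item If a component of the subgraph spanned by the repeated vertices has $s$ edges, loops included, and $t$ neighbors outside it, then $s\leq1$ and $s+t\leq2$.
\item If some $V_i$ has odd dimension, then either the sum of the $m_i\dim V_i$ over some component of $\Delta$ is odd, or $m_i>\sum_jd_{ij}m_j$ for some $V_i$ of odd dimension.
\end{enumerate}
\end{Theorem}

For instance, view the holonomy of a convex projective structure on $\Orb$ in $\SL_{3+m}(\R)$, with $m\geq1$. It is a manifold point exactly when $\Orb$ is a turnover, or a disc with $k$ cone points and $m\geq 2k-2$ (Corollary~\ref{C:proj}).

Next we allow arbitrary summands.

\begin{Theorem}\label{T:large}
Assume $\chi(|\Orb|)<0$. The manifold points of $X(\Orb,\SL_N(\R))$ are the $\C$-irreducible characters together with, for $N=2$, the characters of the non-central representations $\rho\colon\Gamma\to\mathrm{SO}(2)$ such that
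$$-\chi(|\Orb|)+\#\{j\mid\rho(c_j)\neq\pm \mathrm{Id}\}=2 .$$
\end{Theorem}

Theorem~\ref{T:flat} gives the full list when $|\Orb|$ is a torus or an annulus, and Proposition~\ref{P:irr} treats the $\R$-irreducible representations of all orbifolds. On large surfaces there are no exceptional manifold points, whatever the group:

\begin{Theorem}\label{T:G}
Let $G$ be a real reductive group and $\rho\colon\Gamma\to G$ semi-simple.
\begin{enumerate}[(i)]
\item Assume that $\chi(|\Orb|)\leq-3$ and that $\Orb$ is a surface or has boundary. Then $[\rho]$ is a manifold point if, and only if, all nearby characters have stabilizer conjugate to $G_\rho$.
\item If $\Orb$ is a closed surface and $\Ad(G_\rho)$ is not compact, then $[\rho]$ is singular.
\end{enumerate}
\end{Theorem}

By Theorem~\ref{T:large}, assertion (i) fails for $\SL_2(\R)$ on every orientable surface with $\chi=-2$. We leave one case undecided for $\SL_N(\R)$: the surface $|\Orb|$ is a sphere or a disc, $\rho$ is reducible over $\R$, and some summand is not $\C$-irreducible. There we only have the model of Theorem~\ref{T:model}.

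\medskip

These results have several antecedents. Theorem~\ref{T:model} rests on the quadraticity theorems of Goldman--Millson \cite{GM} and Simpson \cite{Simpson} and on Luna's slices, as does Porti's theorem. For complex groups and closed surfaces it is essentially in \cite[\S10]{Simpson}. In that setting the algebraic singularities are studied in \cite{BS,HSS,Shu}. For free groups, topological singularities were studied by Florentino and Lawton \cite{FL}, and for complex reductive groups by Gu\'erin, Lawton and Ramras \cite{GLR}. Adriaenssens and Le Bruyn \cite{AL} use graphs like $\Delta$ to detect algebraic smoothness over $\C$ for virtually free groups, by means of Bocklandt's list of coregular symmetric quivers \cite{Bocklandt}. Conditions (a)--(c) are a real topological counterpart of that list. The use of weight spaces, signatures and the Milnor--Wood inequality in Section~\ref{S:G} follows Kim and Pansu \cite{KP}.

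To prove Theorems~\ref{T:split} and~\ref{T:large} we merge summands by small deformations until the link can be computed. In the closed case the key fact is that all the $d_{ij}$ are even. For Theorem~\ref{T:G} on closed surfaces, we realize simple cones as fixed sets of groups acting on $Q\git L$, and apply Smith theory.

\paragraph{Organization of the paper}
Section~\ref{S:prelim} collects the results that we quote, and Section~\ref{S:def} constructs the local model. Theorem~\ref{T:split} is proved in Section~\ref{S:split}. Section~\ref{S:nonsplit} deals with the other types of summands, and Section~\ref{S:G} with general groups.

\section{Preliminaries on varieties of characters}\label{S:prelim}

\subsection{Quotients by real reductive groups}

A representation is \emph{semi-simple} if the Zariski closure of its image is reductive, or equivalently if its orbit is closed \cite{Richardson}. Its stabilizer is then reductive. An invariant set is \emph{saturated} if it is a union of fibers of the map to the space of closed orbits.

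\begin{Theorem}[\cite{Luna,RS}]\label{T:GIT}
Let $G$ have finite index in the real points of a reductive group, possibly disconnected, that acts linearly on a real vector space $W$. Choose a scalar product compatible with a Cartan decomposition $G=K\exp\mathfrak p$, and let $Z\subset W$ be closed and invariant.
\begin{enumerate}[(i)]
\item $Z\git G\cong\{w\in Z\mid\langle\xi w,w\rangle=0\textrm{ for all }\xi\in\g\}/K$. Generators of the invariant polynomials define a proper map on $Z\git G$. Every invariant neighborhood of a closed orbit contains a saturated one.
\item Let $Gw$ be closed and let $W'$ be a $G_w$-invariant complement of $\g w$. For a small saturated neighborhood $\Omega$ of $0\in W'$, the map $[g,x]\mapsto g(w+x)$ is a diffeomorphism from $G\times_{G_w}\Omega$ onto a saturated open set.
\end{enumerate}
\end{Theorem}

\subsection{Orbifold cohomology}

Counting cells, we get for any finite dimensional $\Gamma$-module $M$
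\begin{equation}\label{e:euler}
e(M):=-\sum_i(-1)^i\dim H^i(\Gamma,M)=-\chi(|\Orb|)\dim M+\sum_j\codim M^{c_j}.
\end{equation}
If $\partial\Orb\neq\emptyset$ then $H^2(\Gamma,M)=0$, so $Q=H$. If $\Orb$ is closed then $H^i(\Gamma,M)$ is dual to $H^{2-i}(\Gamma,M^*)$. In that case an invariant non-degenerate symmetric form on $\g$ gives Goldman's symplectic form $\omega$ on $H$ \cite{Goldman}, and
\begin{equation}\label{e:moment}
Q=\{u\in H\mid\omega(\xi u,u)=0\textrm{ for all }\xi\in\fl\}.
\end{equation}

\begin{Lemma}\label{L:even}
If $\Orb$ is closed and each $c_j$ acts on $M$ with real characteristic polynomial, then $e(M)$ is even.
\end{Lemma}

\begin{proof}
The non-real eigenvalues of $c_j$ come in conjugate pairs, so its determinant is $(-1)^{\codim M^{c_j}}$. These determinants multiply to $1$, because $c_1\cdots c_k$ is a product of commutators. Finally $\chi(|\Orb|)$ is even.
\end{proof}

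Let $\Orb$ be closed of genus $g$. Let $M$ be a complex module with $M^\Gamma=0$ and a non-degenerate invariant Hermitian form. The cup product gives a Hermitian form on $H^1(\Gamma,M)$, of signature $(p,q)$. Split the associated orbifold bundle as $M^+\oplus M^-$, with $M^+$ positive and $M^-$ negative, and put $\delta=\deg M^+=-\deg M^-$. For a bundle $\mathcal E$, let $a(\mathcal E)$ be the sum of the $\alpha\in[0,1)$ as $e^{2\pi i\alpha}$ runs over the eigenvalues of all the $c_j$. Then, up to orientation conventions,
\begin{equation}\label{e:sign}
\begin{aligned}
p&=(g-1)\dim M-2\delta+a(M^+)+a((M^-)^*),\\
q&=(g-1)\dim M+2\delta+a((M^+)^*)+a(M^-).
\end{aligned}
\end{equation}
Indeed, $p+q$ is given by \eqref{e:euler}. On a finite Galois covering by a surface, $q-p$ is the invariant part of the index of the signature operator twisted by $M^+-M^-$ \cite{Lusztig}. The twist by $\mathcal E$ contributes $\chi(\mathcal E)-\chi(\mathcal E^*)$, where $\chi(\mathcal E)=(1-g)\operatorname{rk}\mathcal E+\deg\mathcal E-a(\mathcal E)$ by Riemann--Roch \cite{Kawasaki}.

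\begin{Theorem}[\cite{GM,Simpson}]\label{T:quad}
The scheme of representations of a closed orientable surface group in a complex reductive group is, near a semi-simple representation, analytically isomorphic to a cone defined by quadrics.
\end{Theorem}

\subsection{Homology of links}

Let $Y\neq\emptyset$ be a compact polyhedron. If $\R^r\times\Cone(Y)$ is a manifold at the vertex, then local homology shows that $Y$ has the integral homology of $S^{\dim Y}$. We say that $Y$ is a \emph{homology sphere}.

\begin{Lemma}\label{L:links}
The following are not homology spheres:
\begin{enumerate}[(i)]
\item $S^{d-1}\times S^{d-1}$ for $d\geq1$, and $(S^{d-1}\times S^{d-1})/\pm$ for $d\geq2$;
\item $\UT(S^{d-1})$ and $\UT(\mathbb{RP}^{d-1})$, for even $d\geq2$;
\item a quotient of dimension $>2$ of a closed 2-connected manifold by a locally free action of a torus $T\neq1$.
\end{enumerate}
\end{Lemma}

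\begin{proof}
For even $d$, the space $\UT(S^{d-1})$ has the homology of $S^{d-1}\times S^{d-2}$. The space $\UT(\mathbb{RP}^1)$ consists of two circles. The other antipodal quotients have dimension $\geq2$ and a connected double covering. In (iii) the second Betti number is $\dim T$.
\end{proof}

\section{Deformation space}\label{S:def}

\subsection{Equivariant conical coordinates}

We need an equivariant form of Theorem~\ref{T:quad}, and we obtain it by averaging. An \emph{Euler field} on a complex analytic germ is a derivation of its local ring that preserves the maximal ideal $\mathfrak m$ and induces the identity on $\mathfrak m/\mathfrak m^2$. Every cone has one.

\begin{Lemma}\label{L:cone}
Let $(Z,0)\subset\C^r$ be a germ, possibly non-reduced, that has an Euler field and is invariant under a compact group $U$ of linear or antilinear maps. Then some $U$-equivariant local biholomorphism $h$ of $\C^r$, tangent to the identity, maps $Z$ onto its tangent cone.
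\end{Lemma}

\begin{proof}
The germ lies in a submanifold with the same Zariski tangent space. Lift the Euler field to this submanifold and add the radial field in transverse coordinates. We get a holomorphic vector field with linear part the identity that preserves the ideal of $Z$. Its average over $U$ has the same properties. By Poincar\'e's linearization theorem, a unique $h$ tangent to the identity carries the average to the radial field. Uniqueness makes $h$ equivariant. The ideal of $h(Z)$ is preserved by the radial field, so it is homogeneous. Thus $h(Z)$ equals its tangent cone, which is that of $Z$.
\end{proof}

\begin{Lemma}\label{L:orb}
The germ of $R=\hom(\Gamma,G_\C)$ at a semi-simple $\rho$ is isomorphic to its tangent cone, which is the set of $z\in Z^1(\Gamma,\g_\C)$ such that $[z\cup z]$ is a coboundary.
\end{Lemma}

\begin{proof}
Let $\Gamma'$ be a torsion free normal subgroup with finite quotient $F$. Let $R'$ be the scheme of maps $c\colon\Gamma\times F\to G_\C$ with $c(\gamma\gamma',f)=c(\gamma,\gamma'f)\,c(\gamma',f)$. These are the representations of a connected groupoid with $|F|$ objects and vertex group $\Gamma'$, so $R'\cong\hom(\Gamma',G_\C)\times G_\C^{|F|-1}$. The group $F$ acts on $R'$ by right translation of $f$, and the fixed subscheme is $R$.

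The restriction of $\rho$ to $\Gamma'$ is semi-simple, and $\Gamma'$ is free or a closed surface group. So $R'$ is, near $\rho$, a cone defined by quadrics. By Lemma~\ref{L:cone} we may assume that $F$ acts linearly on this cone. Then $R$ is a linear section of it, hence again a cone defined by quadrics. Such a cone consists of the tangent vectors that extend to second order, and the obstruction to this extension is $[z\cup z]$ \cite{Goldman}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:model}}

\begin{proof}
Choosing generators of $\Gamma$, view $\hom(\Gamma,G)$ as a closed subset of a space $W$ of tuples of matrices. Take $W'$ as in Theorem~\ref{T:GIT}(ii) at $w=\rho$, invariant under the algebraic stabilizer. Let $S$ be the set of $x\in W'$ such that $\rho+x$ is a representation. Then $S\git L$ models $X(\Orb,G)$ near $[\rho]$, and $G_{\rho+x}=L_x$ for $x\in\Omega$.

The germ of $R$ is the product of $S_\C$ and a smooth germ tangent to the coboundaries. By Lemma~\ref{L:orb}, the tangent cone of $S_\C$ is identified with $Q_\C$. Moreover $S_\C$ has an Euler field: restrict one of $R$ to $S_\C$ and keep its component along $S_\C$. Apply Lemma~\ref{L:cone}, with $U$ generated by complex conjugation and a conjugation invariant maximal compact subgroup of the stabilizer of $\rho$ in $G_\C$.

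The homogeneous terms of the Taylor series of $h$ and $h^{-1}$ are real and, by Zariski density, $L$-equivariant. So these series converge on all $L$-translates of a small ball. They define an equivariant homeomorphism between invariant neighborhoods of $0$ in $S$ and in $Q$, which contain saturated ones. Put $\rho_u=\rho+h^{-1}(u)$. Finally $Q=H^L\times(Q\cap E)$, by \eqref{e:moment} in the closed case, and Theorem~\ref{T:GIT}(i) gives the link.
\end{proof}

\subsection{The special linear group}\label{S:SL}

Until Section~\ref{S:G} we take $G=\SL_N(\R)$ and write $V$ for the module $\R^N$. Put $\Ext^i(A,B)=H^i(\Gamma,\Hom(A,B))$ and $e(A,B)=e(\Hom(A,B))$. By \eqref{e:euler}, $e$ is symmetric, biadditive and constant under deformation. For non-isomorphic irreducible modules it equals $\dim\Ext^1(A,B)$.

We have $\Ext^1(V,V)=H\oplus H^1(\Gamma,\R)$, with trivial action on the last term. As scalars act trivially, $L$ acts like the group $\Aut^+(V)$ of automorphisms of positive determinant. This is a proper subgroup of $\Aut(V)$ exactly when $V$ has an \emph{odd summand}, that is, an irreducible summand of odd dimension.

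We say that $V$ \emph{deforms} to modules of some kind if it is a limit of them. Singular points form a closed set, so $V$ is singular if it deforms to singular modules. We may deform summands inside general linear groups, since multiplication by $\det^{-1/N}$ brings the sum back to $\SL_N(\R)$.

\paragraph{Split modules}
Call $V=\bigoplus V_i^{m_i}$ \emph{split} if the $V_i$ are $\C$-irreducible. An element of $\Ext^1(V,V)$ is then a family of real $m_i\times m_j$ matrices $x_{ij}^a$, $1\leq a\leq d_{ij}$. This is a representation of a quiver, and $\Aut(V)=\prod\GL_{m_i}(\R)$ acts by change of bases. If $\Orb$ is closed, choose bases of the spaces $\Ext^1(V_i,V_j)$ adapted to Poincar\'e duality. The equations of $Q$ become, for each $i$,
\begin{equation}\label{e:quiver}
\sum_{j>i}\sum_a x^a_{ij}x^a_{ji}-\sum_{j<i}\sum_a x^a_{ij}x^a_{ji}+\sum_{a\leq d_{ii}/2}[x^{2a-1}_{ii},x^{2a}_{ii}]=0 .
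\end{equation}
For $V=A\oplus B$ we get $E=\R^d\oplus\R^d$, with action $(x,y)\mapsto(tx,t^{-1}y)$ and, in the closed case, the equation $x\cdot y=0$. Negative $t$ occur in $\Aut^+(V)$ unless $A$ and $B$ are both odd. This gives the first two rows of Table~\ref{Table}.

A $\C$-irreducible module $A$ is \emph{flexible} if $e(A,A)\geq0$. By Lemma~\ref{L:even} this is equivalent to $\Ext^1(A,A)\neq0$. By Theorem~\ref{T:model} for the general linear group, a flexible summand can be perturbed to be distinct from all the others.

\begin{Lemma}[Merging]\label{L:merge}
If $A\not\cong B$ are $\C$-irreducible and $e(A,B)>0$, then $A\oplus B$ deforms to flexible $\C$-irreducible modules.
\end{Lemma}

\begin{proof}
In the closed case $d=e(A,B)\geq2$ by Lemma~\ref{L:even}. So in both cases $Q$ contains small points $(x,y)$ with $x,y\neq0$. Their orbits are closed and their stabilizers are scalar, so Theorem~\ref{T:model} gives $\C$-irreducible deformations $C$. We have $e(C,C)=e(A,A)+e(B,B)+2d$. This is at least $2d-2\geq0$ if there is boundary, and at least $2d-4\geq0$ if not.
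\end{proof}

We write $A+B$ for such a deformation. A split module $Z$ is \emph{inert} if $\Aut(Z)$ acts trivially on $\Ext^1(Z,Z)$. Every split module deforms to inert ones: keep the flexible summands distinct and merge as long as possible.

Suppose that $V=V'\oplus Z$ is split, with $\Hom(V',Z)=0$ and $e(V',Z)=0$. Once $Z$ is made inert, the spaces $E$ and $Q\cap E$ are those of $V'$. The group $L$ acts like $\Aut(V')$ if $Z$ has an odd summand, and like $\Aut^+(V')$ if not. We call this \emph{discarding} $Z$.

\paragraph{Complex type}
An irreducible real module has \emph{real, complex} or \emph{quaternionic type} according to whether its endomorphism algebra is $\R$, $\C$ or $\mathbb H$. Real type means $\C$-irreducible. In the other cases the module underlies an irreducible complex module $W$, and $W\cong\overline W$ only in the quaternionic case.

Let $V=W$ have complex type, and put $w=\dim_\C W$ and $M=\Hom_\C(\overline W,W)$. Then $E=H^1(\Gamma,M)=\C^n$ with $n=e(\overline W,W)$, and $L$ acts through the unit scalars. In the closed case $Q\cap E$ is the null cone of a Hermitian form of signature $(p,q)$, with $p+q=n$. This gives the last row of Table~\ref{Table}. A Hermitian metric on the bundle of $W$ identifies $M^+$ and $M^-$, for the trace form, with $\operatorname{Sym}^2W$ and $\Lambda^2W$. Since $W$ is flat, \eqref{e:sign} holds with $\delta=0$. In particular
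\begin{equation}\label{e:pq}
p,q\geq(g-1)w^2,\quad\textrm{strictly unless each $c_j$ acts on $W$ as $\pm1$.}
\end{equation}
Also $p=q$ if every $c_j$ has real characteristic polynomial on $W$. If the link is not empty, then $V$ deforms to modules of real type, since nonzero vectors of $E$ have scalar stabilizer.

\section{Sums of $\C$-irreducible representations}\label{S:split}

In this section we prove Theorem~\ref{T:split}. Most singularities are detected by the following lemma.

\begin{Lemma}\label{L:pair}
Let $V=A\oplus B\oplus Z$ be split, with $A$, $B$ irreducible and $e(A,B)\geq2$. Assume that each of $A$, $B$ is flexible or has multiplicity one in $V$. Then $V$ is singular.
\end{Lemma}

\begin{proof}
After a perturbation, $A$ and $B$ are distinct and have multiplicity one. If a summand $C$ of $Z$ has $e(A,C)>0$, replace $A\oplus C$ by $A+C$, chosen distinct from the other summands. This does not decrease $e(A,B)$. Do the same for $B$, and repeat until $e(A\oplus B,Z)=0$. After discarding $Z$, the link is in the first two rows of Table~\ref{Table} with $d\geq2$, and Lemma~\ref{L:links} applies.
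\end{proof}

\subsection{Closed orbifolds}

\begin{proof}[Proof of Theorem~\ref{T:split} for closed orbifolds]
If all edges are loops at non-repeated vertices, then $E=0$ and $[\rho]$ is a manifold point. For the converse there are two cases. Recall that $e$ takes even values.

\emph{Case 1: a flexible summand $C$ is repeated.} After a perturbation its multiplicity is two. If $e(C,C)\geq2$, apply Lemma~\ref{L:pair} to $C$ and $C$. If $e(C,D)>0$ for another summand $D$, apply it to $C$ and $C+D$. Otherwise $\dim\Ext^1(C,C)=2$ and we discard the other summands. By \eqref{e:quiver}, $Q\cap E$ is the set of commuting pairs $(x,y)$ in $\mathfrak{sl}_2(\R)$. A nonzero pair with closed orbit spans a hyperbolic or an elliptic line. So the invariant $\det x+\det y$ does not vanish on the link and takes both signs. The link is disconnected and one dimensional, hence not a homology sphere.

\emph{Case 2: there are summands $A\not\cong B$ with $e(A,B)\geq2$.} We use induction on the number of summands, counted with multiplicity. If both are repeated, merge two copies of $A\oplus B$ in the same way and use Case 1. If neither is repeated, use Lemma~\ref{L:pair}. By Case 1 we may thus assume that $A$ has multiplicity one, that $B$ has multiplicity $m\geq2$, and that $e(B,B)=-2$.

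Let $D$ be any third summand. If $e(B,D)>0$, apply Lemma~\ref{L:pair} to $A$ and $B+D$. If $e(A,D)>0$, merge $A$ and $D$ and use induction. If $e(A,B)\geq4$, merge $A$ with one copy of $B$ and use induction.

There remains $e(A,B)=2$, with the other summands discarded. Now $Q\cap E$ consists of an $m\times2$ matrix $x$ and a $2\times m$ matrix $y$ with $xy=0$. The invariant $yx$ maps this set onto the nilpotent cone of $\mathfrak{sl}_2(\R)$. If $yx=0$ then $\operatorname{im}x\subset\ker y$, and the orbit accumulates at $0$. So the link maps onto the link of the nilpotent cone, which consists of two circles. It is therefore disconnected and of positive dimension.
\end{proof}

\subsection{Orbifolds with boundary}

Assume $\partial\Orb\neq\emptyset$, so that $e(V_i,V_j)=d_{ij}-\delta_{ij}$. We use two theorems of Le Bruyn and Procesi \cite{LP}. First, the invariants of a quiver are generated by the traces along closed paths. Second, suppose that $\Delta$ is connected and $m_i\leq\sum_jd_{ij}m_j$ for all $i$. Then the quiver has simple complex representations of dimension $(m_i)$, except possibly when $\Delta$ is a single loop or a single edge. By Zariski density these can be taken real.

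\begin{proof}[Necessity of (a), (b) and (c)]
A set $A$ of vertices that spans a connected subgraph can be merged, one vertex at a time, into one $\C$-irreducible summand, also denoted by $A$. It is flexible if $A$ contains an edge or a loop. Two such sets can be merged simultaneously if their common vertices are repeated. We look for $A$ and $B$ as in Lemma~\ref{L:pair}.

(a) Consider a cycle through $r\geq3$ vertices. If it has a non-repeated vertex, let $A$ be this vertex and $B$ the rest of the cycle. Otherwise let $A$ and $B$ both be the whole cycle; then $e(A,B)\geq 2r-r\geq3$.

(b) Let $d=d_{ij}\geq2$. If $m_i=m_j=1$, take $A=\{i\}$ and $B=\{j\}$. If both are repeated, take $A=B=\{i,j\}$, so that $e(A,B)\geq2d-2$. So let $m_i=1<m_j$. If $j$ has a loop, take $A=\{i\}$ and $B=\{j\}$. If it has another neighbor $l$, take $B=\{j,l\}$ instead. Finally, if $j$ has no loop and $m_j<d$, merge $V_i$ successively with $m_j-1$ copies of $V_j$ into $A$, and let $B$ be the last copy. Then $e(A,B)=d-m_j+1\geq2$.

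(c) Let $S$ be a component of the repeated vertices. By (a) and (b) it is a tree with loops attached, so $e(S,S)=s-1$. If $s+t\geq3$, form $A$ and $B$ by sharing the $t$ neighbors between two copies of $S$, giving at least one to each when $s=0$. Then $e(A,B)\geq s-1+t\geq2$.

It remains to exclude $s=2$, $t=0$. Merge two copies of $S$ into $C\oplus C$, with $C$ distinct from the other summands and $e(C,C)=1$. If $e(C,D)>0$ for another summand $D$, apply Lemma~\ref{L:pair} to $C$ and $C+D$. If not, discard the other summands, so that $E=\mathfrak{sl}_2(\R)^2$. At a point $(x,0)$ with $x$ elliptic, the slice is $\R^2\oplus\C$, with the stabilizer rotating $\C$. The quotient is a half-space, so $V$ is singular.
\end{proof}

\begin{proof}[Necessity of (d)]
Conjugation by a matrix of negative determinant defines an involution $\tau$ of $X(\Orb,\SL_N(\R))$. Its fixed points are the characters with an odd summand. Let $[\rho]$ be a fixed manifold point, and let $\mathcal U$ be its component in the set of manifold points. We claim that $\tau$ is the identity on $\mathcal U$.

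Deform $V$ within $\mathcal U$, keeping the flexible summands distinct and merging as long as some odd summand survives. At the end, an edge between distinct vertices can only join the sole two odd summands, both of multiplicity one. The link would then be $S^{d-1}\times S^{d-1}$ with $d\geq1$, which is impossible. So the module is inert. Nearby characters have the same automorphism group, so $\tau$ fixes an open subset of $\mathcal U$. By Newman's theorem \cite[III.9]{Bredon}, a periodic homeomorphism of a connected manifold that fixes a non-empty open set is the identity. This proves the claim.

Suppose that (d) fails. We deform $V$ to modules with no odd summand, contradicting the claim. Whenever $m_i>m_i':=\sum_jd_{ij}m_j$, set aside $m_i-m'_i$ copies of $V_i$; they have even dimension. Such vertices have no loops and are pairwise non-adjacent, and a neighbor $j$ of one of them has $m_j\leq m_i'$. So the remaining multiplicities satisfy $m_i\leq\sum_jd_{ij}m_j$ at every vertex, and every component has even total dimension.

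By \cite{LP} and Theorem~\ref{T:model}, each component deforms to an irreducible module, unless it is a single loop, or a single edge with equal multiplicities. In those cases it deforms to $C^m$, with $\dim\Ext^1(C,C)=1$ and $m\dim C$ even. If $\dim C$ is even we are done. Otherwise $m$ is even, and we deform along a complex structure in $\Ext^1(C^m,C^m)=\mathfrak{gl}_m(\R)$. Its stabilizer is connected, so no odd summand is left.
\end{proof}

\begin{proof}[Sufficiency]
We first check that $\Aut^+(V)$ and $\Aut(V)$ have the same closed orbits in $\Ext^1(V,V)$. This is clear if no $V_i$ is odd. If a component of $\Delta$ has odd total dimension, then $-1$ on this component has negative determinant and acts trivially. If $V_i$ is odd and $m_i>\sum_jd_{ij}m_j$, the arrows into $i$ do not span $\R^{m_i}$. Every semi-simple representation of the quiver then has a line at $i$ as a direct summand, and it is fixed by $-1$ on this line.

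Semi-simple real representations of the quiver are determined by their traces. So, by Theorem~\ref{T:GIT}(i), it suffices to give generators of the invariants that take arbitrary real values independently. A trace factors when its path passes twice through a non-repeated vertex. By (a), we need only consider paths inside one of the following pieces, and distinct pieces involve disjoint sets of arrows.
\begin{itemize}
\item A loop at a non-repeated vertex, which is its own invariant.
\item An edge $(x,y)$ between non-repeated vertices. It is simple by (b), and the invariant is $yx$.
\item A component $S$ as in (c), with the edges that leave it.
\end{itemize}
For $s=0$ and $t=1$, the generators are the entries of a $d\times d$ matrix $yx$ that factors through $\R^m$. It is arbitrary because $m\geq d$. For $s=0$ and $t=2$, both edges are simple, and the generators are $y_1x_1$, $y_2x_2$ and $(y_1x_2)(y_2x_1)$. They are arbitrary because $m\geq2$.

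For $s=1$, choose $j\in S$, adjacent to the outside neighbor if $t=1$. Let $P$ be the $m_j\times m_j$ matrix given by the loop, or by going back and forth along the edge of $S$. It is an arbitrary matrix of rank at most $r$, where $r$ is the least multiplicity in $S$. Its characteristic polynomial is $\lambda^{m_j-r}f(\lambda)$, with $f$ monic of degree $r$. It is annihilated by $\lambda^{r'-r}f(\lambda)$, where $r'=\min(m_j,r+1)$. So the generators are the $r$ lower coefficients of $f$ and, if $t=1$, the numbers $yP^ax$ for $0\leq a<r'$. To prescribe them, let $P$ be the companion matrix of $\lambda^{r'-r}f$ extended by zero, let $x$ be a cyclic vector of that block, and choose $y$.

Thus $\Ext^1(V,V)\git L$ is a Euclidean space. The subspace $H$ is cut out by linear equations in the traces of the loops, which are among our coordinates. So $H\git L$ is Euclidean as well.
\end{proof}

\subsection{Convex projective 2-orbifolds}

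\begin{Corollary}\label{C:proj}
Let $A$ be the holonomy in $\SL_3(\R)$ of a convex projective structure on $\Orb$, and let $m\geq1$. The character of $A\oplus\R^m$ is a manifold point of $X(\Orb,\SL_{3+m}(\R))$ if, and only if, $\Orb$ is a turnover, or $|\Orb|$ is a disc and $m\geq2k-2$.
\end{Corollary}

\begin{proof}
The module $A$ is $\C$-irreducible and $d=e(A,\R)=-3\chi(|\Orb|)+2k$, see \cite[\S4]{Porti}. The trivial line has no loops exactly when $|\Orb|$ is simply connected. In the closed case we need $d=0$, which means a turnover. If $\Orb$ has boundary and $|\Orb|$ is not a disc, then $d\geq2$ and (b) fails. For a disc $d=2k-3$ is odd, and (a)--(d) amount to $m>d$.
\end{proof}

\section{Summands of complex and quaternionic type}\label{S:nonsplit}

\subsection{Irreducible representations}

\begin{Proposition}\label{P:irr}
Let $V$ be irreducible over $\R$. If it has real type, it is a manifold point. In the other cases it is a manifold point if, and only if:
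\begin{enumerate}[(i)]
\item for complex type, $\min(p,q)\leq1$ when $\Orb$ is closed, and $n\in\{0,2\}$ when it has boundary;
\item for quaternionic type, $\ell\leq4$ when $\Orb$ is closed, and $\ell\in\{0,3\}$ when it has boundary, where $\ell=\dim_\C\Ext^1(W,W)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For real type $E=0$. Assertion (i) follows from Table~\ref{Table} and Lemma~\ref{L:links}(iii), since $(S^1\times S^{2q-1})/S^1$ is a sphere.

In (ii) we have $E=(\R^3)^\ell$, and $L$ acts through $\mathrm{SO}(3)$. Nonzero tuples of collinear vectors give deformations of complex type. They have $n=\ell-1$ if there is boundary, and $p=q=\ell/2-1$ if not. So the conditions are necessary by (i), except that $\ell=1$ must be excluded; in that case the quotient is a half-line. Conversely, $(\R^3)^3/\mathrm{SO}(3)$ is the double of the cone of positive semidefinite $3\times3$ matrices along its boundary, hence $\R^6$. In the closed case $Q\cap E$ is the zero set of the moment map of $(\C^3)^{\ell/2}$, so its quotient is $(\C^3)^{\ell/2}\git\mathrm{SO}_3(\C)$. For $\ell=2,4$ the Gram matrix identifies this with $\C$, $\C^3$.
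\end{proof}

When $\chi(|\Orb|)\leq0$ there is a nonzero homomorphism $\phi\colon\Gamma\to\R$. Twisting summands by $e^{t\phi}$ makes them distinct. Twisting $W$ by $e^{it\phi}$ turns quaternionic type into complex type, because the determinant ceases to be real.

\subsection{Proof of Theorem~\ref{T:large}}

\begin{proof}
By \eqref{e:euler}, $e(A,B)\geq\dim A\dim B$. A module of complex type has $n\geq w^2$, and in the closed case $p,q\geq w^2$ by \eqref{e:pq}. So every irreducible module deforms to real type.

If $V$ is reducible over $\R$, deform its summands to distinct ones of real type, and merge until two are left, $A$ and $B$. If $e(A,B)\geq2$, use Lemma~\ref{L:pair}. Otherwise $\Orb$ has boundary and $A$, $B$ are lines, so the link is $S^0\times S^0$. In both cases $V$ is singular.

If $V$ has complex type, then Proposition~\ref{P:irr} and \eqref{e:pq} show that it is a manifold point exactly when $w=1$ and $n=2$. By \eqref{e:euler}, this is the exception in the statement. If $V$ has quaternionic type, it deforms to complex type with $w\geq2$, so it is singular.
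\end{proof}

\subsection{Tori and annuli with cone points}

Call a module \emph{scalar} if each $c_j$ acts on it as $\pm\mathrm{Id}$.

\begin{Theorem}\label{T:flat}
Let $V$ be semi-simple and reducible over $\R$. If $|\Orb|$ is a torus, then $V$ is a manifold point if, and only if, it is scalar and has no repeated summand. If $|\Orb|$ is an annulus, then $V$ is a manifold point if, and only if, one of the following holds.
\begin{enumerate}[(i)]
\item $V$ is scalar, and either it has no summand of dimension one, or some summand of dimension one has odd multiplicity.
\item Exactly one $\rho(c_j)$ differs from $\pm\mathrm{Id}$, and it is conjugate to the matrix $\mathrm{diag}(1,-1,\dots,-1)$.
\item $V$ is a sum of two irreducible scalar modules of dimension two, and exactly one $c_j$ acts on them with opposite signs.
\end{enumerate}
\end{Theorem}

\begin{proof}
\emph{Scalar modules.} By \eqref{e:euler} we have $H=H^1(\Gamma,\R)\otimes\fl$. For the torus, $Q$ is the set of commuting pairs in $\fl$. If no summand is repeated, the only non-trivial factors of $Q\git L$ come from quaternionic summands, and each of them is $\R^2/\pm\cong\R^2$. Otherwise, twist so that no summand is quaternionic and exactly one is repeated, with multiplicity two. We obtain the commuting pairs in $\mathfrak{sl}_2(\R)$, which are singular by Case 1 of Section~\ref{S:split}, or those in $\mathfrak{sl}_2(\C)$, with singular quotient $\C^2/\pm$.

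For the annulus, $H=\fl$ and the summands have dimension at most two. Under (i), the groups $\Aut^+(V)$ and $\Aut(V)$ have the same orbits, and characteristic polynomials identify $H\git L$ with a Euclidean space. If (i) fails, $V$ deforms to the sum of a line of multiplicity two and distinct irreducible planes. The cone is then $\mathfrak{sl}_2(\R)\git\SL_2(\R)$, whose link has three points.

\emph{Necessity for non-scalar modules.} By twisting, and by \eqref{e:euler} and \eqref{e:pq}, we may deform the summands so that they are distinct, and each has real type or is scalar of complex type. We examine the new kinds of pairs with $d>0$. In the closed case $d$ is even by Lemma~\ref{L:even}.

Let $A$ have real type, let $W$ be scalar of complex type, and put $d=e(A_\C,W)$. For $A\oplus W$ we have $E=\C^d\oplus\C^d$, with $\C^*$ acting by $(tx,t^{-1}y)$ and, in the closed case, the equation $x\cdot y=0$. So the pair deforms to real type. Its link is $(S^{2d-1}\times S^{2d-1})/S^1$ or $\mathrm{St}_2(\C^d)/S^1$, where $\mathrm{St}_2$ is the manifold of unitary 2-frames. For $d\geq2$ this is not a homology sphere, by Lemma~\ref{L:links}(iii) and because $\mathrm{St}_2(\C^2)/S^1=\mathbb{RP}^3$.

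Let $W$, $W'$ be scalar of complex type, and put $d=e(W,W')$. The proof of Lemma~\ref{L:merge}, over $\C$, deforms $W\oplus W'$ to an irreducible module of complex type with $n=2d$, and with $p=q=d$ in the closed case. So this pair also deforms to real type, and it is singular if $d\geq2$.

Two summands have $e=0$ exactly when each $c_j$ acts on both by the same scalar. As $V$ is not scalar, we can merge until two summands are left, and they have $d>0$. At a manifold point $d=1$, so $|\Orb|$ is an annulus. If both summands have complex type, then no merging took place and we are in case (iii). Otherwise, \eqref{e:euler} says that a single pair of eigenvalues, one from each of the two modules and for a single $c_j$, is unequal. This $\rho(c_j)$ has an eigenvalue $\pm1$ of multiplicity $N-1$. Since its determinant is $1$, we are in case (ii).

\emph{Sufficiency of (ii) and (iii).} In (ii), $N$ is odd, so we may conjugate by $\GL_N(\R)$. Write $\rho(c_j)=2xy-\mathrm{Id}$ with $yx=1$, and let $P$ be the image of the generator of the free factor $\mathbb Z$ of $\Gamma$. All traces are polynomials in the coefficients of the characteristic polynomial of $P$ and in the $yP^ax$, $1\leq a<N$. Companion matrices show that these take arbitrary values. So the characters with the same conjugacy classes of $c_1,\dots,c_k$ form an open set homeomorphic to $\R^{2N-2}$.

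In (iii), $E=\C^2\oplus\C^2$, and the group acts by $(t_ax_a,t_a^{-1}y_a)$, $a=1,2$, with $|t_1|=|t_2|$. The cone is the quotient of $\{\sum_a(|x_a|^2-|y_a|^2)=0\}$ by $S^1\times S^1$. The two Hopf maps $(2x_ay_a,|x_a|^2-|y_a|^2)$ identify it with a hyperplane of $\R^3\times\R^3$.
\end{proof}

\section{Real reductive groups}\label{S:G}

We now prove Theorem~\ref{T:G}. By Theorem~\ref{T:model}, the stabilizer is locally constant exactly when every closed orbit in $Q$ is a fixed point of $L$. In that case $Q\git L=H^L$ is a manifold. We must prove the converse, and assertion (ii).

\subsection{Finite and abelian stabilizers}

Let $\g_0$ be the centralizer of $\fl$ in $\g$, and put $H_0=H^1(\Gamma,\g_0)=H^{L^0}\subset Q$.

\begin{Lemma}\label{L:finite}
Assume that $\chi(|\Orb|)\leq-3$, that $[\rho]$ is a manifold point, and that all closed orbits of $Q$ lie in $H_0$. Then $L$ acts trivially on $H_0$.
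\end{Lemma}

\begin{proof}
We have $Q\git L=H_0/F$, where $F$ is the finite image of $L$ in $\GL(\g_0)$. Suppose $F\neq1$, and let $F'$ be a minimal non-trivial isotropy group in $H_0$. Let $\mathfrak n\subset\g_0$ be the invariant complement of $\g_0^{F'}$. By minimality, $F'$ acts freely on the unit sphere $S^{r-1}$ of $H^1(\Gamma,\mathfrak n)$, and $r\geq3\dim\mathfrak n$ by \eqref{e:euler}. The link $S^{r-1}/F'$ is a homology sphere, so $F'$ is perfect. Hence $\dim\mathfrak n\geq2$ and $r\geq6$. By a theorem of Zassenhaus \cite[\S6.2]{Wolf}, a non-trivial finite perfect group that acts freely and linearly on a sphere is $\SL_2(\mathbb F_5)$. Then $H_3(S^{r-1}/F')=H_3(F')=\mathbb Z/120$, a contradiction.
\end{proof}

Call $\rho$ \emph{toral} if $L$ centralizes $\fl$. Then $\fl=\mathfrak a\oplus\mathfrak t$ is abelian, and its weights $\nu$ on $\g_\C=\bigoplus\g_\nu$ are real on $\mathfrak a$ and imaginary on $\mathfrak t$. The set of weights is invariant under change of sign and conjugation, and $L$ preserves each $H_\nu=H^1(\Gamma,\g_\nu)$.

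Every $\rho$ deforms to toral representations. Indeed, $H$ contains $H^1(\Gamma,\R)\otimes\fl$. Let $\xi$ be a small generic element of a Cartan subalgebra $\mathfrak c\subset\fl$, let $0\neq\phi\in H^1(\Gamma,\R)$, and put
\begin{equation}\label{e:u0}
u_0=\phi\otimes\xi\in Q .
\end{equation}
The orbit of $u_0$ is closed, and its stabilizer is the centralizer of $\mathfrak c$ in $L$. So $\rho_{u_0}$ is toral, and its stabilizer has Lie algebra $\mathfrak c$.

\subsection{Orbifolds with boundary}

\begin{proof}[Proof of Theorem~\ref{T:G}(i) when $\partial\Orb\neq\emptyset$]
By Lemma~\ref{L:finite} it suffices to show that $\fl$ is central in $\g$ at every manifold point. Take a counterexample with $\dim\fl$ minimal. By \eqref{e:u0} we may assume that it is toral.

Let $\nu\neq0$ be a weight. A real vector whose nonzero components have weights exactly $\pm\nu$, $\pm\bar\nu$ has closed orbit, and its stabilizer has Lie algebra $\ker\nu\subset\fl$. By minimality, $\ker\nu$ is central in $\g$. So all nonzero weights have the same kernel, and $\Ad(L^0)$ is $S^1$, $\R_{>0}\times S^1$ or $\R_{>0}$. Accordingly $H\git L^0=H_0\times\Cone(Y')$, where $Y'$ is
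$$S^{2r-1}/S^1,\qquad(S^{2r-1}\times S^{2r-1})/S^1\qquad\textrm{or}\qquad S^{r-1}\times S^{r-1}.$$
The circle actions are locally free, and $r\geq3$ by \eqref{e:euler}. At a generic point of $H_0$ the link of $H\git L$ is $Y'/F$, for a finite group $F$ acting effectively. It must be a homology sphere.

In the first two cases $F$ fixes the Euler class, because $L$ centralizes the circle. So $Y'/F$ has dimension at least $4$ and second Betti number $1$, which is impossible. In the third case the stabilizers at points of $Y'$ have central Lie algebra, so they are locally constant by Lemma~\ref{L:finite}. Hence $F$ acts freely, and so it is perfect. It preserves each sphere factor, and being perfect it preserves their orientations. Then $b_{r-1}(Y'/F)=2$, again a contradiction.
\end{proof}

\subsection{Closed surfaces}

\begin{Proposition}\label{P:toral}
Let $\Orb$ be a closed surface of genus $g\geq2$, and let $\rho$ be a toral manifold point. Then all weights are imaginary. If $g\geq3$, then $Q=H_0$.
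\end{Proposition}

\begin{proof}
\emph{Step 1: blocks.} We split $H$ as the $\omega$-orthogonal sum of $H_0$ and $L$-invariant blocks of two kinds. For $\nu\neq0$, the groups $H^0$ and $H^2$ of $\g_\nu$ vanish. The cochain complex $\g_\nu\to\g_\nu^{2g}\to\g_\nu$ then shows that $H_\nu\cong\g_\nu^{2g-2}$ as $L$-modules.

If $\nu$ is not imaginary, let $P_\nu$ be the space of real points of $H_\nu+H_{\bar\nu}$. It is isotropic and dual to $P_{-\nu}$, and we call $P_\nu\oplus P_{-\nu}$ a \emph{hyperbolic block}. Since $2g-2$ is even, $P_\nu\cong P'\otimes\R^2$ for some $L$-module $P'$. Let $\mathrm O(2)$ act on the factor $\R^2$, and dually on $P_{-\nu}$.

If $\nu\neq0$ is imaginary, the real points of $H_\nu\oplus H_{-\nu}$ form a copy of $H_\nu$, with the Hermitian form $\omega(iu,u)$. The group $L$ acts on it through a compact group. So it is the orthogonal sum of an invariant positive subspace and an invariant negative one. The nonzero subspaces $D_i$ obtained in this way are the \emph{definite blocks}. On $D_i$ we have $\omega(\xi u,u)=\lambda_i(\xi)|u|^2$, with $0\neq\lambda_i\in\fl^*$. Let $J$ act on $D_i$ as $\pm\sqrt{-1}$, with the sign for which $\omega(Ju,u)=|u|^2$.

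\emph{Step 2: deleting blocks.} Keep $H_0$ and some of the blocks, and let $Q'$ be the intersection of $Q$ with their sum. Let $\mathcal P$ be the product of one $\mathrm O(2)$ for each deleted hyperbolic block, and of the circle generated by $J$ on the sum of the deleted definite blocks. This group commutes with $L$ and preserves $\omega$, so it acts on $Q\git L$. We claim that its fixed set is $Q'\git L$.

Let $Lu$ be a closed orbit fixed by $\mathcal P$. Then $Ju=\xi u$ for some $\xi\in\fl$. By \eqref{e:moment} we get $\omega(Ju,u)=0$, so $u$ has no component in a deleted definite block. Likewise, the generator $J'$ of one of the groups $\mathrm{SO}(2)$ satisfies $J'u=\xi'u$. So each weight component of $u$ in that block lies in one of the two eigenspaces of $J'$. A reflection in $\mathrm O(2)$ exchanges these eigenspaces, whereas $L$ preserves them. Hence these components vanish, which proves the claim.

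The link of the vertex in $Q\git L$ is a homology sphere, and $\mathcal P$ is an extension of a finite 2-group by a torus. By Smith theory \cite[Ch.~III]{Bredon}, the fixed set in the link is a mod $2$ homology sphere. So the local homology of $Q'\git L$ at the vertex has total rank one, over $\mathbb F_2$ and hence over $\mathbb Q$.

Write $Q'\git L^0=H_0\times\Cone(Y')$. The finite group $F=L/L^0$ preserves the symplectic orientation of $H_0$. In each case below it acts on $Y'$ through a connected group of symmetries, hence trivially on homology. Therefore the reduced rational homology of $Y'$ must have rank one.

\emph{Step 3: there is no hyperbolic block.} Otherwise keep just one. If $\nu$ is real, then $Y'=\UT(S^{d-1})$, with $d=\dim P_\nu$ even. The group $K$ acts through $\mathrm{SO}(d)$, because determinants on $P'\otimes\R^2$ are squares. The rank is three, a contradiction.

If $\nu$ is not real, then $L^0$ acts on $P_\nu=\C^d$ through all of $\C^*$. So $Y'=\mathrm{St}_2(\C^d)/S^1$, and $K$ acts through $\mathrm U(d)$. For $d\geq3$ there is rational homology in degree $2$ and in the top degree, a contradiction. For $d=2$ the space $\g_\nu$ is a line, so $L$ acts on $P_\nu$ by scalars, and $Q'\git L=H_0/F\times\Cone(\mathbb{RP}^3)$. By the K\"unneth formula the rank of its mod $2$ local homology is divisible by three, again a contradiction. Thus all weights are imaginary.

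\emph{Step 4: definite blocks.} Let $g\geq3$. Let $(\alpha,\beta)$ be the signature of the invariant Hermitian form on $\g_\nu$. In \eqref{e:sign} the degree $\delta$ is an integer, and the Milnor--Wood inequality \cite{DT} reads $|\delta|\leq(g-1)\min(\alpha,\beta)$. So each of $p$ and $q$ is the sum of $(g-1)|\alpha-\beta|$ and a non-negative even integer. In particular neither equals $1$. Hence every $D_i$ has complex dimension $r_i\geq2$.

If $Q\neq H_0$, the equation $\sum_i\lambda_i|u_i|^2=0$ has a nonzero solution. Choose one with minimal support, say $D_0,\dots,D_s$, and keep these blocks. Then $s\geq1$, and up to scale there is only one linear relation among $\lambda_0,\dots,\lambda_s$. Therefore
$$Y'=(S^{2r_0-1}\times\dots\times S^{2r_s-1})/T,$$
where $T$ is a torus of dimension $s$ acting locally freely, and $K$ acts through $\prod\mathrm U(r_i)$. This space has dimension at least $5$, with rational homology in degree $2$ and in the top degree. This contradicts Step 2.
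\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:G} for closed surfaces]
If $\Ad(L)$ is not compact, some Cartan subalgebra $\mathfrak c\subset\fl$ has a non-imaginary weight on $\g_\C$. The representations $\rho_{u_0}$ of \eqref{e:u0} are then singular by Proposition~\ref{P:toral}, and so is $\rho$. This proves (ii).

For (i), let $g\geq3$ and let $[\rho]$ be a manifold point. By Proposition~\ref{P:toral} applied to $\rho_{u_0}$, all closed orbits of $Q$ near $u_0$ have stabilizer of dimension $\dim\mathfrak c$.

Choose $\phi'\in H^1(\Gamma,\R)$ independent of $\phi$, with $\phi\cup\phi'=0$, and a small generic $\eta\in\fl$. Then $u_0+\phi'\otimes\eta$ lies in $Q$. The algebra generated by $\xi$ and $\eta$ contains $[\fl,\fl]$. So this point has closed orbit \cite{Richardson}, and the Lie algebra of its stabilizer is the center of $\fl$. Hence $\fl=\mathfrak c$ is abelian, and $L^0$ fixes $u_0$.

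Now let $v\in Q$ have closed orbit. For small $\varepsilon>0$, the point $u_0+\varepsilon v$ lies in $Q$ and has closed orbit, and its stabilizer has the same Lie algebra as that of $v$. So $v\in H_0$, and Lemma~\ref{L:finite} concludes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} J.~Adriaenssens and L.~Le Bruyn. Trees of semi-simple algebras. arXiv:math/0507503.

\bibitem{BS} G.~Bellamy and T.~Schedler. Symplectic resolutions of quiver varieties. arXiv:1602.00164.

\bibitem{Bocklandt} R.~Bocklandt. Symmetric quiver settings with a regular ring of invariants. {\em Linear Multilinear Algebra}, 51, 2003.

\bibitem{Bredon} G.~E. Bredon. {\em Introduction to compact transformation groups}. Academic Press, 1972.

\bibitem{DT} A.~Domic and D.~Toledo. The Gromov norm of the Kaehler class of symmetric domains. {\em Math. Ann.}, 276:425--432, 1987.

\bibitem{FL} C.~Florentino and S.~Lawton. Singularities of free group character varieties. {\em Pacific J. Math.}, 260:149--179, 2012.

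\bibitem{Goldman} W.~M. Goldman. The symplectic nature of fundamental groups of surfaces. {\em Adv. in Math.}, 54:200--225, 1984.

\bibitem{GM} W.~M. Goldman and J.~J. Millson. The deformation theory of representations of fundamental groups of compact K\"ahler manifolds. {\em Publ. Math. IH\'ES}, 67:43--96, 1988.

\bibitem{GLR} C.~Gu\'erin, S.~Lawton, and D.~Ramras. Bad representations and homotopy of character varieties. arXiv:1908.02915.

\bibitem{HSS} H.-C. Herbig, G.~W. Schwarz, and C.~Seaton. When does the zero fiber of the moment map have rational singularities? {\em Geom. Topol.}, 28, 2024.

\bibitem{Kawasaki} T.~Kawasaki. The Riemann--Roch theorem for complex $V$-manifolds. {\em Osaka J. Math.}, 16:151--159, 1979.

\bibitem{KP} I.~Kim and P.~Pansu. Flexibility of surface groups in classical simple Lie groups. arXiv:1101.1159.

\bibitem{LP} L.~Le Bruyn and C.~Procesi. Semisimple representations of quivers. {\em Trans. Amer. Math. Soc.}, 317:585--598, 1990.

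\bibitem{Luna} D.~Luna. Sur certaines op\'erations diff\'erentiables des groupes de Lie. {\em Amer. J. Math.}, 97:172--181, 1975.

\bibitem{Lusztig} G.~Lusztig. Novikov's higher signature and families of elliptic operators. {\em J. Differential Geom.}, 7:229--256, 1972.

\bibitem{Porti} J.~Porti. Deforming reducible representations of surface and 2-orbifold groups. arXiv:2309.00282.

\bibitem{Richardson} R.~W. Richardson. Conjugacy classes of $n$-tuples in Lie algebras and algebraic groups. {\em Duke Math. J.}, 57:1--35, 1988.

\bibitem{RS} R.~W. Richardson and P.~J. Slodowy. Minimum vectors for real reductive algebraic groups. {\em J. London Math. Soc. (2)}, 42:409--429, 1990.

\bibitem{Shu} C.~Shu. Singularities of character varieties. arXiv:2412.03436.

\bibitem{Simpson} C.~T. Simpson. Moduli of representations of the fundamental group of a smooth projective variety II. {\em Publ. Math. IH\'ES}, 80:5--79, 1994.

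\bibitem{Wolf} J.~A. Wolf. {\em Spaces of constant curvature}. AMS Chelsea, sixth edition, 2011.

\end{thebibliography}
\end{document}
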